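\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\T{\mathbb T}\def\d{\mathrm d}\def\p{\partial}
\def\eps{\varepsilon}\def\ls{\lesssim}
\def\cO{\mathcal O}\def\cN{\mathcal N}\def\cB{\mathcal B}\def\cA{\mathcal A}
\def\su{\mathsf u}\def\sv{\mathsf v}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Almost Sure Well-Posedness of SQG Patches below $H^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider patches for the surface quasi-geostrophic (SQG) equation whose initial boundary is a random curve of Sobolev regularity $s$.
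For every $s>5/3$ we prove that, almost surely, the patch has a unique local evolution, which is the limit of the smooth patches obtained by truncating the data.
The lowest regularity reached before was $H^2$, and the scaling exponent is $3/2$.
We also prove a deterministic uniqueness theorem for boundaries whose tangent has slightly more than $2/3$ of a derivative in $L^6$.
The proofs use the tangent angle and the linearized equation for normal displacements.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the surface quasi-geostrophic equation \cite{CMT}
\begin{equation}\label{SQG}\tag{SQG}
\p_t\Theta+u\cdot\nabla\Theta=0,\qquad u=\nabla^\perp(-\Delta)^{-1/2}\Theta\qquad\text{in }(0,T)\times\R^2,
\end{equation}
with a sharp temperature front as initial datum. Constants in the Biot--Savart law are absorbed into the unit of time.

\begin{definition}
A \emph{patch solution} on $[0,T]$ is a family of bounded Jordan domains $\Omega(t)$ such that $\Theta=\mathbf 1_{\Omega(t)}$ belongs to $C([0,T];L^2)$ and solves \eqref{SQG} in the sense of distributions.
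\end{definition}

For the Euler equation, every patch with $C^{1,\alpha}$ boundary keeps its regularity \cite{Chemin,BC}.
The SQG velocity is unbounded along the front, and it is not known how rough a boundary can be and still determine an evolution.
After Rodrigo's work on smooth periodic fronts \cite{Rodrigo}, Gancedo \cite{Gancedo} constructed $H^3$ patches by parametrizing them with constant speed.
Uniqueness is due to C\'ordoba--C\'ordoba--Gancedo \cite{CCG}.
Gancedo--Nguyen--Patel \cite{GNP} reached $H^s$ with $s>2$, and Chen--Sun \cite{CS} recently obtained the endpoint $H^2$.
For graph fronts, Ai--Avadanei \cite{AA} arrived at the range $s>2$ through a null structure and normal forms.
For milder kernels, Kiselev--Luo \cite{KL} proved ill-posedness in H\"older spaces and in $W^{2,p}$ with $p\neq2$.
For more singular kernels, G\'omez-Serrano--Pasquariello \cite{GSP} constructed self-similar singular fronts.
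Table~\ref{tab} lists the positive results for \eqref{SQG}.

\begin{table}[h]
\centering\footnotesize
\caption{Local theory for SQG patches and fronts.}\label{tab}
\begin{tabular}{|c|c|c|}\hline
Reference & Boundary regularity & Result\\\hline
Gancedo \cite{Gancedo} & $H^k$, $k\ge3$ & Existence\\\hline
C\'ordoba--C\'ordoba--Gancedo \cite{CCG} & $C^{2,\delta}$ & Uniqueness\\\hline
Gancedo--Nguyen--Patel \cite{GNP} & $H^s$, $s>2$ & Existence and uniqueness\\\hline
Ai--Avadanei \cite{AA} & $H^s$, $s>2$ (graphs) & Existence and uniqueness\\\hline
Chen--Sun \cite{CS} & $H^2$ & Existence and uniqueness\\\hline
This paper & Random, $s>5/3$ & Almost sure existence and uniqueness\\\hline
\end{tabular}
\end{table}

The scale-invariant space is $\dot H^{3/2}$, half a derivative lower.
The gap appears because the energy estimates need the boundary to lie roughly in $C^{3/2}$, and $H^2$ is the last Sobolev space that ensures this.
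A random curve has the same regularity in the H\"older and Sobolev scales, so one may hope to do better for typical data.
The difficulty is to show that this property survives a quasilinear flow. To our knowledge there is no earlier Cauchy theory for SQG patches below $H^2$.

We work with the following class of solutions. The equations are recalled in Section~\ref{sec:contour}.

\begin{definition}\label{def:regular}
A \emph{regular contour solution} on $[0,T]$ is a family of positively oriented simple closed curves $\gamma(t):\T\to\mathbb C$, with $\gamma'=\ell(t)e^{i\theta}$, such that:
\begin{enumerate}[(i)]
\item $\ell$, $1/\ell$ and the arc--chord constant are bounded, and $\theta-x\in L^\infty([0,T];B^\rho_{6,\infty})$ for some $\rho>2/3$;
\item the contour equation \eqref{contour}, in the gauge \eqref{gauge}, and its differentiated form \eqref{angle} hold in the sense of distributions.
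\end{enumerate}
\end{definition}

Our first result is deterministic and is proved in Section~\ref{sec:unique}.

\begin{theorem}[Uniqueness]\label{thm:unique}
Two regular contour solutions on $[0,T]$ with the same initial value coincide.
\end{theorem}

To describe the random data, fix a smooth embedding $\Xi:\T\times\R\to\mathbb C$ for which $\Xi(\cdot,0)$ is positively oriented.
Every smooth Jordan curve has such a collar, and $\Xi(y,z)=e^{z+iy}$ gives polar graphs. Let
\begin{equation}\label{data}
\xi(y)=\sum_{k\ge1}c_k\bigl(\mathfrak g_k\cos ky+\tilde{\mathfrak g}_k\sin ky\bigr),\qquad |c_k|\le Ck^{-s-1/2},
\end{equation}
where $\mathfrak g_k,\tilde{\mathfrak g}_k$ are independent standard Gaussian variables. For dyadic $N$, let $\xi^N$ be the sum over $k\le N$.
Denote by $\gamma_0$ and $\gamma_0^N$ the constant-speed parametrizations of $y\mapsto\Xi(y,\xi(y))$ and $y\mapsto\Xi(y,\xi^N(y))$ in which $x=0$ corresponds to $y=0$.
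Let $\gamma^N$ be the smooth solution starting from $\gamma^N_0$. Our main result is proved in Section~\ref{sec:exist}.

\begin{theorem}[Almost sure local well-posedness]\label{thm:main}
Let $s>5/3$. Almost surely there is $T>0$ with the following properties.
\begin{enumerate}[(i)]
\item For all large $N$, the solution $\gamma^N$ exists on $[0,T]$.
\item The sequence $\gamma^N$ converges in $C([0,T];C^{3/2+\eps}\cap H^{s'})$, for some $\eps>0$ and every $s'<\min\{s,2\}$. Its limit $\gamma$ is the unique regular contour solution with $\gamma(0)=\gamma_0$.
\item The domains enclosed by $\gamma(t)$ form a patch solution of \eqref{SQG}.
\end{enumerate}
\end{theorem}

If $c_k=k^{-s-1/2}$ and $s<2$, then almost surely $\xi\notin H^s$. The tangent is then as rough as a fractional Brownian motion of Hurst index $s-1$, and none of the earlier results applies.
We do not reach the scaling exponent: the range $3/2<s\le5/3$ is left open, and our existence statement is almost sure rather than deterministic.

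We add the data one dyadic block at a time. The normal displacement caused by a new block solves a linear equation.
If the coefficients of that equation are frozen at the previous solution, they are independent of the block. The displacement is then conditionally Gaussian, and an $L^2$ bound for the propagator becomes an $L^\infty$ bound for the solution.
At frequency $N$ the block has slope $A=N^{1-s}$, and a null structure shows that freezing the coefficients changes the slope by about $NA^3$.
This error lies in $H^1\subset C^{1/2}$ when $NA^3\ll N^{-1}$, that is, when $s>5/3$.

Random data theory goes back to Bourgain \cite{Bourgain} and Burq--Tzvetkov \cite{BT}.
The idea of evolving each block along the solution generated by the lower blocks is Bringmann's \cite{Bringmann}; see also Deng--Nahmod--Yue \cite{DNY}. Those works treat semilinear equations.
The control of the energy by a $C^{3/2+}$ norm, and the divergence form of the linearized equation, were found for graphs in \cite{AA}.
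We obtain both for closed curves without normal forms, using the gauge of \cite{Gancedo,CS} and the angle--length variables of \cite{HLS}.

Section~\ref{sec:contour} contains the equations for the angle and for the normal displacement.
Section~\ref{sec:unique} gives the multilinear estimates and Theorem~\ref{thm:unique}.
Section~\ref{sec:exist} proves Theorem~\ref{thm:main}, and Appendix~\ref{app} justifies the linearized equation.

\section{Contour dynamics and the tangent angle}\label{sec:contour}

\subsection{The contour equation}
We identify $\R^2$ with $\mathbb C$ and put $a\times b=\Im(\bar ab)$. On $\T=\R/2\pi\mathbb Z$, a prime denotes $\p_x$, $\av f$ is the mean of $f$, and $\Delta_hf=f(\cdot+h)-f$.
Integrals in $h$ run over $(-\pi,\pi)$, and we abbreviate $\d m=\d h/(h|h|)$.
The Littlewood--Paley pieces of $f$ are $f_\nu=P_\nu f$, $\nu=1,2,4,\dots$. The contour equation is
\begin{equation}\label{contour}
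\gamma_t=\cN(\gamma)+\lambda\gamma',\qquad \cN(\gamma)(x)=\int_\T\frac{\gamma'(x)-\gamma'(y)}{|\gamma(x)-\gamma(y)|}\,\d y .
\end{equation}
The scalar $\lambda$ is chosen to keep $|\gamma'|=\ell(t)$ independent of $x$. We use the following known result.

\begin{proposition}[\cite{Gancedo,CCG}]\label{prop:smooth}
For $k\ge4$, a simple closed constant-speed curve in $H^k$ launches a constant-speed solution of \eqref{contour} in $C([0,T];H^k)$, unique up to time-dependent shifts of $x$.
The time $T$ depends only on the $H^k$ norm and the arc--chord constant. The enclosed domains form a patch solution.
\end{proposition}

\subsection{The constant-speed gauge}
Write $\gamma'=\ell e^{i\theta}$ and $\theta=x+\phi$, with $\phi$ periodic. For $r\in[0,1]$ and $|h|\le\pi$ set
\[
\psi_r=\Delta_{rh}\theta,\qquad\psi=\psi_1,\qquad Z=\int_0^1e^{i\psi_r}\,\d r,\qquad E=\frac{\Re Z}{|Z|^3}-1 .
\]
Then $\Delta_h\gamma=h\gamma'Z$, so the arc--chord condition is a lower bound for $|Z|$.
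Decomposing $\gamma_t=(\sv+i\su)\gamma'$, we find
\[
\su=-\frac1\ell\int\frac{\sin\psi}{|Z|}\frac{\d h}{|h|},\qquad \sv=\lambda+\frac1\ell\int\frac{1-\cos\psi}{|Z|}\frac{\d h}{|h|}.
\]
A time-dependent shift of $x$ adds a function of $t$ to $\lambda$. We fix it by requiring
\begin{equation}\label{gauge}
\av{\sv}=0 .
\end{equation}
Define
\[
\Lambda f=2f'-\int(\Delta_hf-hf')\,\d m,\qquad V_0=\int\bigl(|Z|^{-1}-1\bigr)\frac{\d h}{|h|}.
\]
The operator $\Lambda$ is a skew-adjoint Fourier multiplier, and $\Lambda\theta=\Lambda\phi+2$. Splitting the integral at $|h|=1/\nu$ gives $\|\Lambda f_\nu\|_p\ls\nu\log(2\nu)\|f_\nu\|_p$.

\begin{lemma}\label{lem:identity}
If $\gamma$ is a smooth simple closed constant-speed curve and $f$ is smooth, then
\[
\ell\,\p_x\int_\T\frac{f(x)-f(y)}{|\gamma(x)-\gamma(y)|}\,\d y=\Lambda f+V_0f'-\int E\,\Delta_hf\,\d m .
\]
\end{lemma}

\begin{proof}
Remove the set $|y-x|<\delta$ and differentiate with $y$ fixed. As $\delta\to0$, the two endpoint terms tend to $2f'/\ell$. With $y=x+h$,
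\[
\frac{\ell}{|\gamma(x)-\gamma(y)|}=\frac1{|h||Z|},\qquad \p_x\frac{\ell}{|\gamma(x)-\gamma(y)|}=\frac{1+E}{h|h|}.
\]
Collecting the terms gives the formula.
\end{proof}

Apply the lemma to $f=\gamma'$ and compare with $\gamma_t'=(\ell_t/\ell+i\theta_t)\gamma'$. The imaginary and real parts give
\begin{equation}\label{angle}
\ell\,\theta_t=\Lambda\theta+V\theta'+R,\qquad \ell_t=\av g,
\end{equation}
together with $\ell\lambda'=\av g-g$, where $V=V_0+\ell\lambda$ and
\[
g=\int(1-\cos\psi)(1+E)\,\d m,\qquad R=\int\bigl(\psi-(1+E)\sin\psi\bigr)\,\d m .
\]
We need two descriptions of $V$. Since $\p_x|Z|^2=2h^{-1}\Re\bigl(\bar Z(e^{i\psi}-1)\bigr)$, the first is
\begin{equation}\label{V1}
V'=\Gamma-\av\Gamma,\qquad \Gamma=-\int\frac{\Im Z\,\sin\psi}{|Z|^3}\,\d m,\qquad
\av V=\Bigl\langle\int\Bigl(\frac{\cos\psi}{|Z|}-1\Bigr)\frac{\d h}{|h|}\Bigr\rangle,
\end{equation}
where the last identity is \eqref{gauge}.
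For the second, put $n_h=1-\cos\Delta_h\theta$ and note that $n_{-h}(x)=n_h(x-h)$. Pairing $h$ with $-h$ shows that $\int n_h\,\d m$ is an exact derivative, and hence
\begin{equation}\label{V2}
V=V_0-\int_0^\pi\!\!\int_0^1n_h(\cdot-rh)\,\d r\,\frac{\d h}h-\p_x^{-1}\int(1-\cos\psi)E\,\d m+\text{const}.
\end{equation}
Here $\p_x^{-1}$ acts on the mean-free part.
Thus $V$, $R$ and $g$ depend on $\theta$ alone. These formulas make sense, and \eqref{V1} agrees with \eqref{V2}, whenever $Z\ne0$, even if the curve does not close up.

Differentiating \eqref{angle} in a parameter produces a linear system made of the skew term $\Lambda$, a transport term, and terms bounded on every $H^k$.
The usual argument with difference quotients therefore shows that smooth solutions depend smoothly on smooth families of data.

\subsection{The linearized equation}
Let $\gamma^\mu$ be a smooth family of solutions, and write $\gamma_\mu=\p_\mu\gamma^\mu$. Decompose
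\[
\gamma_\mu=\bigl(q+if/\ell^2\bigr)\gamma',\qquad f=\gamma'\times\gamma_\mu .
\]
We call $f$ the \emph{normal displacement}. Differentiating in $x$ gives
\begin{equation}\label{kinematic}
q'=\theta'f/\ell^2+\ell_\mu/\ell,\qquad \theta_\mu=f'/\ell^2+q\theta' .
\end{equation}
The real part of $(\gamma_{t\mu}-\gamma_{\mu t})/\gamma'=0$ reads
$q_t+q\ell_t/\ell-f\theta_t/\ell^2=\sv_\mu+\sv\ell_\mu/\ell-\su\theta_\mu$. Averaging and using \eqref{gauge}, we get
\begin{equation}\label{meanq}
\p_t\av q=-\av q\,\ell_t/\ell+\av{f\theta_t}/\ell^2-\av{\su\,\theta_\mu}.
\end{equation}
The normal displacement obeys a closed equation, derived in Appendix~\ref{app}.

\begin{proposition}\label{prop:linear}
We have $f_t=\cA f$, where
\begin{equation}\label{linear}
\cA=\ell^{-1}(\Lambda+V\p_x+\cB),\qquad \cB f=(\av g-g)f-\int E\,\Delta_hf\,\d m .
\end{equation}
\end{proposition}

\section{Uniqueness}\label{sec:unique}

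Fix $0<\eps<1/12$ and put
\[
\rho=\tfrac23+\eps,\qquad\alpha=\tfrac12+\eps,\qquad Y=B^\rho_{6,\infty}(\T).
\]
The space $Y$ is an algebra, and $C^\rho\subset Y\subset C^\alpha\cap B^{1/3}_{3,1}$. Let $\cO_M$ be the set of pairs $(\theta,\ell)$ with
\[
\sup_z|z|^{-\rho}\|\Delta_z\phi\|_6\le M,\qquad |Z|\ge1/M,\qquad 1/M\le\ell\le M .
\]
We say that a curve lies in $\cO_M$ if its pair does. Implicit constants may depend on $M$ and $\eps$.

\subsection{Estimates for constant-speed curves}
An \emph{expression of order $j$} is a finite sum of terms
\[
G(x,h)=\int_{[0,1]^j}a(\psi_{r_1},\dots,\psi_{r_j},Z)\,\psi_{r_1}\cdots\psi_{r_j}\,\d\varpi(r),
\]
where $\varpi$ is a finite measure and $a$ is smooth for $Z\ne0$. On $\cO_M$ we may replace $a$ by a smooth compactly supported function.

Clearly $\Im Z=\int\sin\psi_r\,\d r$ has order $1$ and $1-\Re Z=\int(1-\cos\psi_r)\,\d r$ has order $2$.
Hence $1-|Z|^2$, $|Z|^{-1}-1$ and $E$ have order $2$.
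It follows that the integrands of $V_0$, $g$, $\Gamma$ and $\av V$ have order $2$, that of $R$ has order $3$, and $(1-\cos\psi)E$ has order $4$.

\begin{lemma}\label{lem:order}
Let $G$ have order $j\ge1$, and let $(\theta,\ell)\in\cO_M$.
\begin{enumerate}[(i)]
\item We have
\[
\|G\|_\infty\ls|h|^{j\alpha},\qquad\|G\|_6\ls|h|^{(j-1)\alpha+\rho},\qquad\|\Delta_zG\|_6\ls|h|^{(j-1)\alpha}\min\{|z|,|h|\}^\rho .
\]
If $j=2$, multiplication by $G$ has norm $O(|h|^{1+2\eps})$ on $H^{1/3}$ and on $H^{-1/3}$.
\item If $j\ge2$, the variation $DG[w]$ with respect to $\theta$ is a finite sum of integrals, against finite measures, of terms $b\,\Delta_{rh}w$. Each $b$ satisfies the bounds in (i) with $j-1$ in place of $j$.
\item For $n\ge1$, $\p_x^nG$ is a finite sum of such integrals of bounded functions times $\prod_{i\le J}\p_x^{n_i}\psi_{r_i}$, where $J\ge j$ and $\sum n_i=n$. In particular,
\[
\|\p_x^nG\|_2\ls|h|^{(j-1)\alpha}\sup_r\|\Delta_{rh}\p_x^n\phi\|_2 .
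\]
\end{enumerate}
\end{lemma}

\begin{proof}
The three bounds in (i) follow from H\"older's inequality and
\[
\|\psi_r\|_\infty\ls|h|^\alpha,\qquad\|\psi_r\|_6\ls|h|^\rho,\qquad\|\Delta_z\psi_r\|_6\ls\min\{|z|,|h|\}^\rho .
\]
If $j=2$, we also have $\|\Delta_zG\|_3\ls|h|^\rho\min\{|z|,|h|\}^\rho$, so $\|G\|_{B^{1/3}_{3,2}}\ls|h|^{2\rho-1/3}=|h|^{1+2\eps}$.
Now use $\|\Delta_z(Gv)\|_2\le\|G\|_\infty\|\Delta_zv\|_2+\|\Delta_zG\|_3\|v\|_6$, the embedding $H^{1/3}\subset L^6$, and duality.

Parts (ii) and (iii) follow from the chain rule, since a derivative of $Z$ is again an average in $r$.
For the last bound, apply the Gagliardo--Nirenberg inequality
$\|\p^{n_i}\psi_r\|_{2n/n_i}\ls\|\psi_r\|_\infty^{1-n_i/n}\|\p^n\psi_r\|_2^{n_i/n}$ to each factor.
\end{proof}

The derivative $\theta'$ is bounded in $B^{\rho-1}_{6,\infty}$, and we record how to multiply by it.

\begin{lemma}\label{lem:product}
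If $\|a\|_{B^{\rho-1}_{6,\infty}}\le1$, then
\[
\|av\|_{B^{\rho-1}_{6,\infty}}\ls\|v\|_{B^{1/3}_{3,1}},\qquad \|av\|_{H^{-1/3}}\ls\|v\|_{B^{1/3+\eps/2}_{3/2,\infty}} .
\]
\end{lemma}

\begin{proof}
Normalize the right-hand sides to $1$ and use Bony's decomposition.
For the first bound, the three contributions at frequency $\nu$ have $L^6$ norms at most a constant times
\[
\|a_\nu\|_6\|v\|_\infty,\qquad\|a_{\le\nu}\|_\infty\|v_\nu\|_6,\qquad\nu^{1/3}\sum_{\kappa\gtrsim\nu}\|a_\kappa\|_6\|v_\kappa\|_3 .
\]
Each of these is $O(\nu^{1-\rho})$.
For the second bound, $v\in L^3$, so the terms in which $a$ has the higher frequency contribute $\sum_\nu\nu^{-1/3}\|a_\nu\|_6\|v\|_3\ls1$.
The other terms are bounded in $L^{6/5}\subset H^{-1/3}$ by $\sum_\kappa\kappa^{1-\rho}\|v_\kappa\|_{3/2}\ls1$.
\end{proof}

\subsection{Estimates for gauge terms}

\begin{lemma}\label{lem:basic}
On $\cO_M$,
\[
\|V\|_{C^1}+\|g\|_\infty+\|R\|_\infty+\|\cB\|_{L^2\to L^2}+\|\su\|_{B^{2/3}_{6,1}}\ls1,
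\]
and a solution of \eqref{angle} satisfies $\|\theta_t\|_{B^{-1/3}_{6,\infty}}\ls1$. Moreover,
\begin{align}
\|V'w\|_{H^{-1/3}}+\|DR[w]\|_{H^{-1/3}}&\ls\|w\|_{H^{-1/3}},\label{DR}\\
\|D\cB[w]\,v\|_2&\ls\|w\|_{B^{1/3}_{3,\infty}}\|v\|_\infty .\label{DB}
\end{align}
\end{lemma}

\begin{proof}
Since $|h|^{1+2\eps}/h^2$ is integrable, Lemma~\ref{lem:order} gives \eqref{DR} and the bounds for $V$, $g$, $R$ and $\cB$.
The integrand of $\su$ has order $1$, so $\|\Delta_z\su\|_6\ls|z|^\rho\log(2\pi/|z|)$.
The bound for $\theta_t$ follows from \eqref{angle} and Lemma~\ref{lem:product}.
For \eqref{DB}, use Lemma~\ref{lem:order}(ii) with $j=2$ and
$\|b\,\Delta_{rh}w\|_2\ls|h|^{\rho+1/3}\|w\|_{B^{1/3}_{3,\infty}}$.
\end{proof}

The next lemma expresses the null structure: the transport velocity depends only on a negative norm of the perturbation.

\begin{lemma}\label{lem:DV}
On $\cO_M$,
\begin{equation}\label{DV}
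\|DV[w]\|_2\ls\|w\|_{B^{-2/3}_{3,\infty}},\qquad\|DV[w]\|_{B^{1/3+\eps/2}_{3/2,\infty}}\ls\|w\|_{H^{-1/3}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in\{2,3\}$ and $1/\tilde p=1/p+1/6$. We claim that
\begin{equation}\label{DVdyadic}
\|P_\kappa DV[w_\nu]\|_{\tilde p}\ls\nu^{-\rho}\log(2\nu)\min\{1,\nu/\kappa\}\|w_\nu\|_p .
\end{equation}
Summing over $\kappa$ and $\nu$ then gives the first bound from $p=3$ and the second from $p=2$.

If $\kappa>\max\{1,\nu/16\}$, we use \eqref{V1}. By Lemma~\ref{lem:order}(ii),
\[
\|D\Gamma[w_\nu]\|_{\tilde p}\ls\int|h|^{\rho-2}\min\{1,\nu|h|\}\,\d h\;\|w_\nu\|_p\ls\nu^{1-\rho}\|w_\nu\|_p,
\]
and $\p_x^{-1}$ gains the factor $1/\kappa$.

For the remaining $\kappa$ we use \eqref{V2} and the formula for $\av V$.
They involve translates of expressions of order $j=2$ integrated against $\d h/|h|$, and one expression of order $j=4$ integrated against $\d m$.
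When $\nu\ge16$, only frequencies $\gtrsim\nu$ of $b$ contribute to $P_\kappa(b\,\Delta_{rh}w_\nu)$. Together with the bound on $\|b\|_6$ for $\nu<16$, this gives
\[
\|P_\kappa(b\,\Delta_{rh}w_\nu)\|_{\tilde p}\ls|h|^{(j-2)\alpha}\min\{1/\nu,|h|\}^\rho\|w_\nu\|_p .
\]
The integral in $h$ is $O(\nu^{-\rho}\log2\nu)$ for $j=2$ and $O(\nu^{-\rho})$ for $j=4$. This proves \eqref{DVdyadic}.
\end{proof}

\subsection{The $H^{-1/3}$ contraction}
For $0<\sigma<1$ we give $H^\sigma$ the Gagliardo norm, and $H^{-\sigma}$ the dual norm. Both are given by Fourier multipliers, so $\Lambda$ is skew for them.
Integration by parts in the double integral shows that
\begin{equation}\label{transport}
|(v,Vv')_{H^\sigma}|\ls\|V\|_{C^1}\|v\|_{H^\sigma}^2,\qquad|(w,(Vw)')_{H^{-\sigma}}|\ls\|V\|_{C^1}\|w\|_{H^{-\sigma}}^2,
\end{equation}
the second bound being the dual of the first.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
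Choose $\eps$ and $M$ so that both solutions $(\theta_i,\ell_i)$ lie in $\cO_M$.
By Lemma~\ref{lem:basic} and interpolation, they are continuous in time with values in $C^0$. It is enough to prove that they agree for a short time.

For each solution introduce the time $\tau=\int_0^t\d t'/\ell_i$. Both angles then solve the autonomous equation $\theta_\tau=\Lambda\theta+V\theta'+R$.
Their difference $w=\theta_1-\theta_2$ satisfies
\[
w_\tau=\Lambda w+(V_1w)'-V_1'w+(V_1-V_2)\theta_2'+R_1-R_2 ,
\]
and every term is bounded in $H^{-1/3}$.
For small $\tau$ the segment from $\theta_2$ to $\theta_1$ lies in $\cO_{2M}$, so we may integrate \eqref{DR} and \eqref{DV} along it.
With Lemma~\ref{lem:product} and \eqref{transport}, this yields
\[
\frac{\d}{\d\tau}\|w\|_{H^{-1/3}}^2\ls\|w\|_{H^{-1/3}}^2 .
\]
Hence $w=0$. Since $\p_\tau\log\ell_i=\av g$, the speeds agree, and so do the two changes of time.
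Thus $\gamma_1'=\gamma_2'$. The mean of \eqref{contour} then gives $\av{\gamma_1}=\av{\gamma_2}$.
\end{proof}

\section{Almost sure local existence}\label{sec:exist}

The hypothesis \eqref{data} persists when $s$ is decreased. Until the last paragraph of this section we may therefore take
\[
s=\tfrac53+4\delta,\qquad0<\delta\le\tfrac1{30},\qquad\eps=\eta=\delta/6 .
\]
All time intervals are contained in $[0,1]$. Implicit constants may also depend on $\delta$, on $\Xi$, on the constant in \eqref{data} and on the number of derivatives, but never on $N$.

\subsection{A priori estimates}

\begin{proposition}\label{prop:energy}
Let a smooth solution lie in $\cO_M$ on $[0,T]$. If $0<\sigma<1$, or if $\sigma\ge2$ is an integer, then
\[
\sup_{[0,T]}\|\phi(t)\|_{\dot H^\sigma}\ls1+\|\phi(0)\|_{\dot H^\sigma}.
\]
In particular, a solution with smooth data stays smooth and can be continued as long as it remains in $\cO_M$.
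\end{proposition}

\begin{proof}
We use $\ell\phi_t=\Lambda\phi+V\phi'+2+V+R$.
For $0<\sigma<1$ it suffices to combine \eqref{transport} with $\|\Delta_zR\|_2\ls\|\Delta_z\phi\|_2$. The latter holds because the integrand of $R$ has order $3$.

Let $\sigma\ge2$ be an integer and $H=\|\p^\sigma\phi\|_2$. Lemma~\ref{lem:order}(iii) gives $\|\p^\sigma R\|_2\ls H$.
For $\Gamma$, use that lemma with $n=\sigma-1$ when $|h|<1/\nu$ and with $n=\sigma$ otherwise. For $\nu\ge2$ we obtain
\[
\|P_\nu\Gamma\|_2\ls\Bigl(\nu^{1-\sigma}\int_0^{1/\nu}h^{\alpha-1}\d h+\nu^{-\sigma}\int_{1/\nu}^\pi h^{\alpha-2}\d h\Bigr)H\ls\nu^{1-\alpha-\sigma}H .
\]
Thus $\|V_\nu\|_2\ls\nu^{-\sigma-\alpha}(1+H)$ for all $\nu$, and $\|\p^\sigma V\|_2\ls1+H$.

Consider $\p^jV\,\p^{\sigma+1-j}\phi$ for $1\le j\le\sigma$.
The paraproduct in which $V$ has the lower frequency is bounded in $L^2$ by $\|V'\|_\infty H$. The remainder is bounded by
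\[
\sum_\nu\nu^j\|V_\nu\|_2\|\p^{\sigma+1-j}\phi_{\ls\nu}\|_\infty\ls(1+H)\sum_\nu\nu^{1-2\alpha}\ls1+H .
\]
The term $V\p^{\sigma+1}\phi$ is handled by integration by parts, and $\Lambda$ does not contribute.
Gr\"onwall's inequality gives the estimate. The continuation statement follows from Proposition~\ref{prop:smooth}.
\end{proof}

Along a solution in $\cO_M$, Lemma~\ref{lem:basic} also gives the energy inequality
\begin{equation}\label{L2}
\sup_{[0,T]}\|w(t)\|_2\ls\|w(0)\|_2+\int_0^T\|w_t-\cA w\|_2\,\d t .
\end{equation}
Next we show that frequencies much larger than those of the data are negligible.

\begin{lemma}\label{lem:localization}
Let a smooth solution lie in $\cO_M$ on $[0,T]$, and let $f_t=\cA f$.
Suppose that $\|\p^j\phi(0)\|_2\ls N^j$ for all $j\ge1$ and $\|\p^jf(0)\|_2\ls N^j$ for all $j\ge0$. Then on $[0,T]$,
\[
\|\theta'\|_Y\ls N^{1+\eta},\qquad\|P_{>N^{1+2\eta}}f\|_{C^3}\ls N^{-10}.
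\]
\end{lemma}

\begin{proof}
Put $K=N^{1+\eta}$. Use Bernstein's inequality below frequency $K$, and Proposition~\ref{prop:energy} with $\sigma$ large above it. This gives $\|\p^j\phi\|_Y\ls K^j$ for every $j\ge1$.
Hence $\|\p^j\psi_r\|_\infty\ls K^j|h|^\alpha$. By Lemma~\ref{lem:order}(iii),
\[
\|\p^jV'\|_\infty+\|\p^jg\|_\infty+\int\|\p^jE\|_\infty\frac{\d h}{h^2}\ls K^j .
\]
Differentiate \eqref{linear} and apply \eqref{L2}. By induction on $j$, $\|\p^jf\|_2\ls K^j$ for all $j$. Taking $j$ large gives the second claim.
\end{proof}

The whole variation of a family of solutions is controlled by its normal displacement.

\begin{lemma}\label{lem:variation}
Let $\gamma^\mu$ be a smooth family of solutions in $\cO_M$ on $[0,T]$, where $T=0$ is allowed. Then for each $\mu$,
\[
\sup_{[0,T]}\Bigl(|\ell_\mu|+\|q\|_Y+\|\theta_\mu\|_{B^{-2/3}_{3,\infty}}\Bigr)\ls\sup_{[0,T]}\|f\|_{B^{1/3}_{3,1}}+|q(0,0)| .
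\]
\end{lemma}

\begin{proof}
Let $D=\sup\|f\|_{B^{1/3}_{3,1}}$. The first identity in \eqref{kinematic} and Lemma~\ref{lem:product} give $|\ell_\mu|+\|q-\av q\|_Y\ls D$.
The second identity and the same lemma give $\|\theta_\mu\|_{B^{-2/3}_{3,\infty}}\ls D+|\av q|$.
By \eqref{meanq}, Lemma~\ref{lem:basic} and Besov duality,
\[
|\p_t\av q|\ls|\av q|+\|f\|_{B^{1/3}_{3,1}}\|\theta_t\|_{B^{-1/3}_{3/2,\infty}}+\|\su\|_{B^{2/3}_{3/2,1}}\|\theta_\mu\|_{B^{-2/3}_{3,\infty}}\ls D+|\av q| .
\]
Finally $|\av q(0)|\ls D+|q(0,0)|$, and Gr\"onwall's inequality applies.
\end{proof}

\subsection{Approximation of the initial curve}
Fix a dyadic $N$. Put $F=\xi^{2N}-\xi^N$ and $\xi^\mu=\xi^N+\mu F$ for $0\le\mu\le1$.
Let $\gamma^\mu$ be the smooth solution starting from the graph of $\xi^\mu$, parametrized as in the introduction, and let $f^\mu$ be the normal displacement of this family.
The values $\mu=0$ and $\mu=1$ correspond to $\gamma^N$ and $\gamma^{2N}$.

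If $y=y^\mu(x)$ is the change of parameter, then
\[
\gamma^\mu(0,x)=\Xi(y,\xi^\mu(y)),\qquad \p_xy^\mu=\ell\,|\Xi_y+\xi^\mu_y\,\Xi_z|^{-1}.
\]
Consequently,
\begin{equation}\label{f0}
f^\mu(0,x)=\ell\,J(y,\xi^\mu,\xi^\mu_y)\,F(y),\qquad J=\frac{\Xi_y\times\Xi_z}{|\Xi_y+\xi_y^\mu\,\Xi_z|},
\end{equation}
where $J$ is a smooth function of its three arguments.

\begin{lemma}\label{lem:initial}
Assume
\begin{equation}\label{hyp1}
\|\xi^N\|_{C^{1+\rho}}\le M,\qquad\|F\|_\infty\le N^{-5/3-3\delta}.
\end{equation}
There is $M'\ge2M$, independent of $N$, such that $\gamma^\mu(0)\in\cO_{M'/2}$ for all $\mu$.
The initial values of $\phi^\mu$ and $f^\mu$ satisfy the hypotheses of Lemma~\ref{lem:localization}, and
\[
|q(0,0)|\ls N^{-5/3},\qquad\|f^\mu(0)-f^0(0)\|_\infty\ls N^{-2-6\delta}.
\]
\end{lemma}

\begin{proof}
The functions $\xi^\mu$ are bounded in $C^{1+\rho}$, which gives the first claim.
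They are trigonometric polynomials of degree at most $2N$, so $\p_y^j\xi^\mu$ and $\p_x^jy^\mu$ are $O(N^{j-1})$ for $j\ge1$.
By the chain rule, $\|\p^j\phi^\mu(0)\|_\infty\ls N^j$ for $j\ge1$, and $\|\p^jf^\mu(0)\|_\infty\ls N^j\|F\|_\infty$ for $j\ge0$.
In particular, $\|f^\mu(0)\|_{B^{1/3}_{3,1}}\ls N^{-4/3-3\delta}$.

At $t=0$ we have
\[
\gamma_\mu=F\,\Xi_z+(\p_\mu y^\mu)(\Xi_y+\xi_y^\mu\,\Xi_z),
\]
and $\p_\mu y^\mu$ vanishes at $x=0$. Hence $|q(0,0)|\ls\|F\|_\infty$.
Lemma~\ref{lem:variation} with $T=0$ now gives $|\ell_\mu|+\|\p_\mu y^\mu\|_\infty\ls N^{-4/3-3\delta}$. Differentiating \eqref{f0}, we conclude that
\[
\|\p_\mu f^\mu(0)\|_\infty\ls\bigl(|\ell_\mu|+\|F\|_{C^1}+N\|\p_\mu y^\mu\|_\infty\bigr)\|F\|_\infty\ls N^{-2-6\delta}.\qedhere
\]
\end{proof}

\subsection{The random linear evolution}
The displacement $f^0$ solves \eqref{linear} with the coefficients of $\gamma^N$, which are independent of $F$.
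This is the only place where randomness enters.

\begin{lemma}\label{lem:random}
Almost surely, the following holds for every integer $M$ and all sufficiently large $N$, the threshold depending on $M$ and on the sample.
We have $\|F\|_\infty\le N^{-5/3-3\delta}$. If moreover $\|\xi^N\|_{C^{1+\rho}}\le M$ and $\gamma^N$ lies in $\cO_M$ on $[0,T]$, then
\begin{equation}\label{hyp2}
\sup_{[0,T]}\|f^0(t)\|_{B^a_{\infty,1}}\ls N^{a-5/3-3\delta},\qquad0\le a\le2 .
\end{equation}
\end{lemma}

\begin{proof}
The variable $F(y)$ is Gaussian with variance $O(N^{-2s})$.
A union bound over $O(N)$ equally spaced points and Bernstein's inequality give $\|F\|_\infty\le N^{\eta-s}$ outside an event of probability at most $CN\exp(-cN^{2\eta})$.

Fix $M$ and condition on the variables with $k\le N$. Suppose that $\|\xi^N\|_{C^{1+\rho}}\le M$ and $\gamma^N(0)\in\cO_M$.
Let $[0,T_*]\subset[0,1]$ be the largest interval on which $\gamma^N$ lies in $\cO_M$. This interval is now deterministic.
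By \eqref{f0} with $\mu=0$ and \eqref{L2}, the linear map $F\mapsto f^0(t)$ is deterministic and bounded on $L^2$, uniformly for $t\le T_*$.
By Bernstein's inequality, the functional $F\mapsto P_\nu f^0(t,x)$ has norm $O(\nu^{1/2})$ on $L^2$. Therefore $P_\nu f^0(t,x)$ is a centered Gaussian variable with variance
\[
\ls\nu\max_{N<k\le2N}c_k^2\ls\nu N^{-2s-1}.
\]

Take a union bound over $\nu\le N^2$ and over a grid of mesh $N^{-10}$ in $[0,T_*]\times\T$.
Outside an event of probability at most $CN^{21}\exp(-cN^{2\eta})$, we get $|P_\nu f^0|\le\nu^{1/2}N^{\eta-s-1/2}$ on the grid.
By \eqref{linear}, the $t$ and $x$ derivatives of $P_\nu f^0$ are $O(\nu^2\|F\|_2)$. If $\|F\|_\infty\le1$, it follows that
\[
\sup_{[0,T_*]}\|P_\nu f^0\|_\infty\ls\nu^{1/2}N^{\eta-s-1/2},\qquad\nu\le N^2 .
\]
Sum over $\nu\le N^{1+2\eta}$, and use Lemmas~\ref{lem:localization} and \ref{lem:initial} for the higher frequencies. We obtain
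$\|f^0\|_{B^a_{\infty,1}}\ls N^{a-s+6\eta}$, which is \eqref{hyp2}.
The exceptional probabilities are summable in $N$, so the Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Adding one block}
The next proposition is deterministic.

\begin{proposition}\label{prop:step}
For every $M$ there are $N_*$ and $C_*$ with the following property.
Let $N\ge N_*$, let $\gamma^N$ lie in $\cO_M$ on $[0,T]$, and assume \eqref{hyp1} and \eqref{hyp2}. Then $\gamma^{2N}$ exists on $[0,T]$, and
\[
\sup_{[0,T]}\Bigl(\|\theta^{2N}-\theta^N\|_Y+|\ell^{2N}-\ell^N|+\|\gamma^{2N}-\gamma^N\|_\infty\Bigr)\le C_*N^{-\delta}.
\]
\end{proposition}

\begin{proof}
\textbf{(I) The bootstrap.}
Put $w^\mu=f^\mu-f^0$. Let $T'$ be the supremum of the times $t\le T$ such that, for every $\mu\in[0,1]$, the solution $\gamma^\mu$ exists and satisfies
\begin{equation}\label{boot}
\gamma^\mu\in\cO_{M'},\qquad\|w^\mu\|_2\le N^{-2-2\delta}\qquad\text{on }[0,t].
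\end{equation}
For large $N$, Lemma~\ref{lem:initial} and the smooth local theory give $T'>0$.
By Proposition~\ref{prop:energy}, all the solutions extend slightly beyond $T'$. We improve both conditions on $[0,T']$.

\textbf{(II) The normal displacement.}
By Lemma~\ref{lem:localization}, the frequencies of $w^\mu$ above $K=N^{1+2\eta}$ are $O(N^{-10})$ in $C^3$.
Bernstein's inequality and \eqref{boot} therefore give
\begin{align*}
\|w^\mu\|_{B^{1/3}_{3,1}}&\ls K^{1/2}N^{-2-2\delta}\le N^{-4/3-3\delta},\\
\|\p_xw^\mu\|_{B^{1/3}_{3,1}}&\ls K^{3/2}N^{-2-2\delta}\le N^{-1/3-2\delta},\\
\|\p_xw^\mu\|_Y&\ls K^{2+\eps}N^{-2-2\delta}\le N^{-\delta}.
\end{align*}
By \eqref{hyp2}, $f^0$ obeys the same three final bounds. Hence so does $f^\mu$.

\textbf{(III) The variation of the curve.}
Lemmas~\ref{lem:variation} and \ref{lem:initial} now imply
\begin{equation}\label{weak}
|\ell_\mu|+\|q\|_Y+\|\theta_\mu\|_{B^{-2/3}_{3,\infty}}\ls N^{-4/3-3\delta}.
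\end{equation}
Since $Y$ is an algebra, Lemma~\ref{lem:localization} gives $\|q\theta'\|_Y\ls N^{-4/3-3\delta}N^{1+\eta}\le N^{-1/3-2\delta}$.
From $\theta_\mu=f'/\ell^2+q\theta'$ and step (II), we get
\begin{equation}\label{strong}
\|\theta_\mu\|_{B^{1/3}_{3,\infty}}\ls N^{-1/3-2\delta},\qquad\|\theta_\mu\|_Y\ls N^{-\delta}.
\end{equation}
Also $\|\gamma_\mu\|_\infty\ls\|q\|_\infty+\|f^\mu\|_\infty\ls N^{-4/3}$. Integrating in $\mu$,
\begin{equation}\label{increment}
\|\theta^\mu-\theta^0\|_Y+|\ell^\mu-\ell^0|+\|\gamma^\mu-\gamma^0\|_\infty\ls N^{-\delta}.
\end{equation}
The function $Z$ changes by at most $2\|\theta^\mu-\theta^0\|_\infty$. Since $\gamma^0\in\cO_M$ and $M'\ge2M$, we conclude that $\gamma^\mu\in\cO_{3M'/4}$ for large $N$.

\textbf{(IV) The error made by freezing the coefficients.}
Let $\cA^\mu$ be the operator \eqref{linear} along $\gamma^\mu$. Then
\[
\p_tw^\mu-\cA^\mu w^\mu=\int_0^\mu(\p_{\mu'}\cA^{\mu'})f^0\,\d\mu' .
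\]
By Lemma~\ref{lem:basic} and the first bound in \eqref{DV},
\[
\|(\p_\mu\cA^\mu)f^0\|_2\ls|\ell_\mu|\,\|f^0\|_{B^{1+\eta}_{\infty,1}}+\|\theta_\mu\|_{B^{-2/3}_{3,\infty}}\|\p_xf^0\|_\infty+\|\theta_\mu\|_{B^{1/3}_{3,\infty}}\|f^0\|_\infty .
\]
Insert \eqref{hyp2}, \eqref{weak} and \eqref{strong}. The right-hand side is
\[
\ls N^{-4/3-3\delta}N^{-2/3-2\delta}+N^{-1/3-2\delta}N^{-5/3-3\delta}\ls N^{-2-5\delta}.
\]
By \eqref{L2} and Lemma~\ref{lem:initial}, $\|w^\mu\|_2\ls N^{-2-5\delta}$. This improves the second condition in \eqref{boot} for large $N$.

Both conditions are now strict on $[0,T']$, uniformly in $\mu$, so $T'=T$ by continuity. The conclusion is \eqref{increment} with $\mu=1$.
\end{proof}

\subsection{Existence of contour and patch solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(I) A uniform lifespan.}
Fix a sample for which Lemma~\ref{lem:random} holds. The bound on $F$ shows that $\xi^N\to\xi$ in $C^{1+\rho}$.
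Choose an integer $M$ with $\|\xi^N\|_{C^{1+\rho}}\le M$ and $\gamma_0^N\in\cO_{M/4}$ for all $N$.

Take $N_0\ge N_*$ so large that Lemma~\ref{lem:random} applies for $N\ge N_0$, and so that any total change of size $C_*\sum_{N\ge N_0}N^{-\delta}$ in $(\theta,\ell)\in Y\times\R$ maps $\cO_{M/2}$ into $\cO_M$.
Then choose $T\in(0,1]$ such that the smooth solution $\gamma^{N_0}$ lies in $\cO_{M/2}$ on $[0,T]$.
By induction with Proposition~\ref{prop:step}, every $\gamma^N$ with $N\ge N_0$ exists on $[0,T]$ and lies in $\cO_M$. This proves (i).

\textbf{(II) Passage to the limit.}
The increments in Proposition~\ref{prop:step} are summable.
Hence $\phi^N$ converges in $C([0,T];Y)$, $\ell^N$ converges uniformly, and $\gamma^N$ converges in $C([0,T];C^{1+\alpha})$.
The limit $\gamma$ is a closed curve in $\cO_M$, so it is simple, and $\gamma(0)=\gamma_0$.

By dominated convergence, $\cN$, $\lambda$, $g$ and $R$ converge uniformly, and $V$ converges in $C^1$.
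Thus \eqref{contour}, \eqref{gauge} and \eqref{angle} pass to the limit, and $\gamma$ is a regular contour solution. It is unique by Theorem~\ref{thm:unique}.

The indicator functions of the enclosed domains converge in $C([0,T];L^2)$. So do the velocities, because the Riesz transforms are bounded on $L^2$.
The weak form of \eqref{SQG} therefore passes to the limit, which proves (iii).

\textbf{(III) Sobolev regularity.}
Return to the original value of $s$, and let $1<s''<\min\{s,2\}$.
The estimate on $F$ in the proof of Lemma~\ref{lem:random} shows that, almost surely, $\xi^N$ is bounded in $C^{s''}$ for every such $s''$.
Hence $\phi^N(0)$ is bounded in $H^\sigma$ for every $0<\sigma<\min\{s,2\}-1$.
Proposition~\ref{prop:energy} propagates these bounds to $[0,T]$.
Interpolating with step (II) gives convergence in $C([0,T];H^{s'})$ for every $s'<\min\{s,2\}$, and (ii) follows.
\end{proof}

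\appendix

\section{Justification of the linearized equation}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We have $f_t=\gamma_t'\times\gamma_\mu+\gamma'\times\gamma_{t\mu}$, which is linear in $\gamma_t$.
A tangential term $\chi\gamma'$ in $\gamma_t$ contributes $(\chi f)'$.

Replace the kernel in $\cN$ by $W(z)=(|z|^2+\kappa^2)^{-1/2}$ with $\kappa>0$. The regularized operator equals $\chi\gamma'+v(\gamma)$, where
\[
\chi(x)=\int_\T W(\gamma(x)-\gamma(y))\,\d y,\qquad v(z)=-\int_\T W(z-\gamma(y))\gamma'(y)\,\d y .
\]
The contribution of $v(\gamma)$ is
\[
(\nabla v\,\gamma')\times\gamma_\mu+\gamma'\times(\nabla v\,\gamma_\mu)+\gamma'\times(\p_\mu v)(\gamma)=(\operatorname{div}v)f+\gamma'\times(\p_\mu v)(\gamma),
\]
and $\operatorname{div}v=0$ because the curve is closed.
Integrating by parts in $y$ and using $(a\cdot c)b-(a\cdot b)c=-(b\times c)a^\perp$, we find
\[
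\p_\mu v(z)=\int_\T\bigl[(\nabla W\cdot\gamma_\mu)\gamma'-(\nabla W\cdot\gamma')\gamma_\mu\bigr]\d y=-\int_\T f(y)\nabla^\perp W(z-\gamma(y))\,\d y .
\]
Since $\gamma'\times a^\perp=\gamma'\cdot a$, the regularized operator contributes in total
\[
\p_x\int_\T\bigl(f(x)-f(y)\bigr)W(\gamma(x)-\gamma(y))\,\d y .
\]
In the variable $h=y-x$, the integrands here and in the regularized operator are bounded uniformly in $\kappa$, together with their $x$ and $\mu$ derivatives. We may therefore let $\kappa\to0$, and obtain
\[
f_t=\p_x\Bigl(\int_\T\frac{f(x)-f(y)}{|\gamma(x)-\gamma(y)|}\,\d y+\lambda f\Bigr).
\]
Lemma~\ref{lem:identity}, together with $V=V_0+\ell\lambda$ and $\ell\lambda'=\av g-g$, turns this into \eqref{linear}.
\end{proof}

\end{document}
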